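\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Rationality of homogeneous varieties via weights]
{Rationality of homogeneous varieties:\\ a short proof via weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

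\begin{abstract}
Chin and Zhang proved that the quotient $G/H$ of a connected linear
algebraic group by a connected closed subgroup is rational in three
situations: for solvable $H$; for $\dim(G/H)\leqslant 10$ in
characteristic~$0$; and for $H$ of maximal rank, under restrictions on
the simple factors of $G$. We give a short proof of all these
statements. The bound~$10$ is obtained by counting the weights of one
torus on the big cell of the flag variety. In types $A$ and $C$, the
maximal rank case is reduced to an open subset of a variety of flags.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$. Connected linear algebraic groups
over $k$ are rational varieties, so their homogeneous spaces are
unirational. This leads to the following old question.

\begin{problem}\label{problem}
For which connected linear algebraic groups $G$ and closed subgroups
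$H\subseteq G$ is the variety $G/H$ rational?
\end{problem}

Saltman's work \cite{Sa} yields non-rational examples with $H$ finite
(cf.~\cite[Rem.~1.3]{CZ}); we know of none with $H$ connected. In
characteristic~$0$, Mukai and Umemura \cite[Lemma~1.15]{MU} proved
rationality up to dimension~$4$. Chin and Zhang \cite{CZ} went
considerably further, and Popov \cite{Po22} has since treated the adjoint
orbits. The purpose of this paper is to simplify the proof of the main
results of \cite{CZ}.

\begin{setup}
These results, which are Theorems 2.9, 4.4, 5.9 and 3.1 of \cite{CZ},
state that $G/H$ is rational in each of the following cases:
\begin{itemize}
\item[(a)] $H$ lies in a Borel subgroup (theorem~\ref{solvable});
\item[(b)] $\chr(k)=0$ and $\dim(G/H)\leqslant5$ (theorem~\ref{five});
\item[(c)] $\chr(k)=0$, $H$ is connected and $\dim(G/H)\leqslant10$
(theorem~\ref{ten});
\item[(d)] $H$ is connected of maximal rank, and the simple factors of $G$
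have type $A$, type $C$ with $\chr(k)\ne2$, or type $B_3$ or $G_2$ with
$\chr(k)=0$ (theorem~\ref{maxrank}).
\end{itemize}

The principal simplification concerns (c). Take Borel subgroups
$T_HU_H\subseteq TU$ of $H$ and $G$. The torus $T_H$ has $m=\dim(U/U_H)$
weights on $\fu/\fu_H$; let $e$ be the rank of the lattice they generate.
We show that $G/H$ is rational if $e=0$ or $m-e\leqslant3$
(proposition~\ref{criterion}). This disposes of $m\leqslant4$. In dimension
at most $10$ the only other possibility is $m=5$ and $T_H=T$. The weights
are then distinct positive roots, so $e\geqslant2$ and the criterion
applies again. This count, together with a short argument with vector
fields for $e=0$, replaces the study of several double coset spaces and of
centralizers of subtori in \cite[Lemmas 5.2 and 5.5--5.8]{CZ}. Reductive and
non-reductive subgroups are treated alike.

Case (b) follows from the equality $\fg=\fb+\fb^-$. In (d), the types $B_3$
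and $G_2$ fall under the criterion above. In types $A$ and $C$ we read off
$H$ from the natural representation, and use that
$\Sp(V)/\prod_s\Sp(V_s)$ is open in a variety of flags. The
Borel--de~Siebenthal classification, the Borel--Tits theorem, special
groups and the sphericity of symmetric varieties, all used in \cite{CZ},
are not needed.
\end{setup}

\begin{remark}
Several ingredients come from earlier work. Section~\ref{sec:solvable} is
standard and is included for completeness; the proof of (a) is essentially
that of \cite{CZ}, in the form given in \cite[\S2]{Po22}. From \cite{CZ} we
keep the reductions to simple groups and to parabolic subgroups, the use of
the theorems of L\"uroth and Castelnuovo, and the comparison of $H$ with its
Borel subgroup \cite[Lemmas 4.2 and 5.4]{CZ}. The rationality assertion of
lemma~\ref{monomials} is \cite[Rem.~5.3]{CZ}, where it is credited to a
referee and is not used; here it is the starting point, and we prove it
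with Malcev's exponential coordinates. Lemma~\ref{zero} is an infinitesimal
relative of the fact that homogeneous spaces of rank zero under a reductive
group are projective (cf.~\cite[\S10]{Ti}). The inequality behind (b) bounds
the complexity of $G/H$, an invariant for which exact formulas are known from
work of Panyushev and Knop (cf.~\cite[Ch.~2]{Ti}).
\end{remark}

\begin{setup}
Subgroups are closed and reduced, and Lie algebras are denoted by gothic
letters. A finitely generated extension of $k$ is called \emph{rational} if
it is purely transcendental. Besides the structure theory of linear
algebraic groups \cite{Bo}, we rely on two classical inputs.

\smallskip\noindent
\emph{Rosenlicht's theorems} \cite[Th.~1, 2, 5, 10]{Ro}. Let a connected
linear group $S$ act rationally on an irreducible variety $X$. After a
birational change of $X$, the action is regular and there is a morphism
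$X\to Z$ whose fibres are the orbits, with $k(Z)=k(X)^S$. If $S$ is normal in
a larger group acting rationally on $X$, the quotient group acts rationally on
$Z$. If $S$ is solvable, $X\to Z$ has a rational section.

\smallskip\noindent
\emph{The theorems of L\"uroth and Castelnuovo.} For any field $L$, a field
between $L$ and $L(t)$ is purely transcendental over $L$. If $\chr(k)=0$, a
subextension of transcendence degree at most $2$ of a rational extension of
$k$ is rational.
\end{setup}

\section{Quotients by solvable subgroups}\label{sec:solvable}

Here the characteristic is arbitrary. The first lemma goes back to Rosenlicht
and Matsumura; see also \cite[Th.~1]{Po16}.

\begin{lemma}\label{split}
If a connected solvable linear group $S$ acts rationally on an irreducible
variety $X$, then $k(X)$ is purely transcendental over $k(X)^S$.
\end{lemma}

\begin{proof}
Using a series of connected normal subgroups, we may assume that $S$ is
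$\mathbb{G}_a$ or $\mathbb{G}_m$. Take $X\to Z$ as in Rosenlicht's theorems,
with a rational section $\sigma$. The map $(s,z)\mapsto s\cdot\sigma(z)$ is a
dominant rational map $S\times Z\dashrightarrow X$ over $Z$. Hence
$k(Z)\subseteq k(X)\subseteq k(Z)(t)$, and L\"uroth's theorem applies.
\end{proof}

\begin{lemma}\label{reduce}
Let $H$ be a subgroup of a connected linear algebraic group $G$.
\begin{itemize}
\item[(a)] Let $R$ be the radical of $G$, and $H'$ the image of $H$ in
$G'=G/R$. If $G'/H'$ is rational, so is $G/H$.
\item[(b)] Suppose that $G$ is semisimple and that $H$ lies in a parabolic
subgroup $P$. If $P/H$ is rational, so is $G/H$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is lemma~\ref{split}, since $k(G/H)^R=k(G'/H')$. For (b), let $N$ be
the unipotent radical of a parabolic subgroup opposite to $P$; it is an affine
space. Multiplication $N\times P\to G$ is an open immersion
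\cite[14.21]{Bo}, so $N\times(P/H)$ is open in $G/H$.
\end{proof}

\begin{theorem}\label{solvable}
Let $G$ be a connected linear algebraic group. Then $G/H$ is rational for every
subgroup $H$ of a Borel subgroup $B$, and in particular for every connected
solvable subgroup $H$.
\end{theorem}

\begin{proof}
By the two parts of lemma~\ref{reduce}, it suffices to treat $B/H$. This is
rational by lemma~\ref{split}, as $k(B/H)^B=k$.
\end{proof}

\section{Homogeneous varieties of small dimension}\label{sec:small}

Throughout this section $\chr(k)=0$. Passing from $G/H$ to $G'/H'$ does not
raise the dimension, so lemma~\ref{reduce}(a) allows us to take $G$ semisimple
in the proofs of theorems~\ref{five} and~\ref{ten}.

\begin{setup}\label{K}
Let $G$ be connected semisimple, with opposite Borel subgroups $B=TU$ and
$B^-=TU^-$, and let $H$ be a subgroup. The group $G$ acts on the right on the
flag variety $Y=B^-\backslash G$. Put
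\[
  K\ :=\ k(Y)^H\ =\ k(G/H)^{B^-}.
\]
By lemma~\ref{split}, \emph{if $K$ is rational, then so is $G/H$}. Since $Y$ is
rational, the theorems of L\"uroth and Castelnuovo show that this is the case
whenever $\trdeg K\leqslant2$.
\end{setup}

\begin{theorem}\label{five}
Let $H$ be any subgroup of a connected linear algebraic group $G$ in
characteristic $0$. If $\dim(G/H)\leqslant5$, then $G/H$ is rational.
\end{theorem}

\begin{proof}
In the situation of~\ref{K}, let $n=\dim(G/H)$, and let $d$ be the largest
dimension of an orbit of a Borel subgroup on $G/H$. The tangent space at any
point $x$ is $\fg x=\fb x+\fb^-x$, so $n\leqslant2d$. Thus
$\trdeg K=n-d\leqslant n/2<3$.
\end{proof}

\begin{setup}\label{weights}
Now let $H$ be connected. Choose a Borel subgroup $B_H=T_HU_H$ of $H$, and choose
$B$ and $T$ so that $T_H\subseteq T$ and $U_H\subseteq U$. Let
$\chi_1,\dots,\chi_m$ be the weights of $T_H$ on $\fu/\fu_H$, listed with
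multiplicity, so that $m=\dim U-\dim U_H$. Put
\[
  e\ :=\ \operatorname{rank}\,(\mathbb{Z}\chi_1+\dots+\mathbb{Z}\chi_m).
\]

We identify $U$ with the big cell of $Y$ by $u\mapsto B^-u$. This open set is
$B_H$-stable: $U_H$ acts by right multiplication, and $t\in T_H$ acts by
$u\mapsto t^{-1}ut$.

A proper subalgebra of a nilpotent Lie algebra is strictly smaller than its
normalizer. Starting from $\fu_0=\fu_H$, we can therefore successively choose
$T_H$-eigenvectors $\xi_i\in\fu\smallsetminus\fu_{i-1}$ normalizing $\fu_{i-1}$,
and set $\fu_i=k\xi_i\oplus\fu_{i-1}$, until $\fu_m=\fu$. We number the weights so
that $\xi_i$ has weight $\chi_i$. As
$\exp(\fu_i)=\exp(k\xi_i)\ltimes\exp(\fu_{i-1})$, the map
\[
  \bA^m\times U_H\longrightarrow U,\qquad
  (a_1,\dots,a_m,v)\longmapsto\exp(a_m\xi_m)\cdots\exp(a_1\xi_1)\,v
\]
is an isomorphism of varieties. In these coordinates $U_H$ acts by right
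multiplication on $v$ alone, and $t\in T_H$ sends $(a_i,v)$ to
$(\chi_i(t)^{-1}a_i,\ t^{-1}vt)$.
\end{setup}

\begin{lemma}\label{monomials}
The field $F:=k(Y)^{B_H}$ is rational, of transcendence degree $m-e$.
\end{lemma}

\begin{proof}
We have $F=k(a_1,\dots,a_m)^{T_H}$. A nonzero element of $F$, written in lowest
terms, is a ratio of two polynomials all of whose monomials have one and the same
weight. Dividing both by one such monomial, we see that $F$ is generated by the
Laurent monomials $\prod a_i^{n_i}$ with $\sum n_i\chi_i=0$. These form a free
abelian group of rank $m-e$, and a basis of it is algebraically independent.
\end{proof}

\begin{lemma}\label{zero}
If $e=0$, then $K=F$.
\end{lemma}

\begin{proof}
Here $F=k(a_1,\dots,a_m)$, and $T_H$ fixes every point of the slice
$\Sigma=\bA^m\times\{1\}$. Let $f$ be one of the $a_i$. Each $\xi\in\fh$ defines a
vector field on $Y$, hence a regular function $\xi f$ on the big cell $U$. As $H$ is
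connected, it suffices to prove that all the $\xi f$ vanish. The $B_H$-invariance of
$f$ gives
\begin{equation}\label{equivariance}
  (\xi f)(y\cdot b)\ =\ \bigl((\Ad(b)\xi)f\bigr)(y)
  \qquad(y\in U,\ b\in B_H,\ \xi\in\fh).
\end{equation}

Fix $y\in\Sigma$. Taking $b\in T_H$ in \eqref{equivariance}, we find that the linear
form $\xi\mapsto(\xi f)(y)$ on $\fh$ is $T_H$-invariant. So it vanishes on the weight
spaces of nonzero weight. It vanishes on the zero weight space too, because that space
is the Lie algebra of the Cartan subgroup $C_H(T_H)\subseteq B_H$. Thus all the
$\xi f$ vanish on $\Sigma$. By \eqref{equivariance} again, they vanish on
$\Sigma\cdot U_H=U$.
\end{proof}

\begin{proposition}\label{criterion}
In the situation of~\ref{weights}, if $e=0$ or $m-e\leqslant3$, then $G/H$ is
rational. In particular, $G/H$ is rational if $m\leqslant4$.
\end{proposition}

\begin{proof}
We have $K\subseteq F$. If $K=F$, then $K$ is rational by lemma~\ref{monomials}.
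Suppose $K\ne F$. Then $e\ne0$ by lemma~\ref{zero}, so $\trdeg F=m-e\leqslant3$. Now
$K$ is algebraically closed in $k(Y)$: a function algebraic over $K$ has a finite
$H$-orbit, and $H$ is connected. Hence $\trdeg K\leqslant2$. In both cases we conclude
by~\ref{K}.
\end{proof}

\begin{theorem}\label{ten}
Let $H$ be a connected subgroup of a connected linear algebraic group $G$ in
characteristic $0$. If $\dim(G/H)\leqslant10$, then $G/H$ is rational.
\end{theorem}

\begin{proof}
In the situation of~\ref{weights} we have $\dim G=\dim T+2\dim U$ and
$\dim H=\dim T_H+2\dim U_H-\dim R_u(H)$, where $R_u(H)$ is the unipotent radical.
Therefore
\[
  2m+(\dim T-\dim T_H)\ \leqslant\ \dim(G/H)\ \leqslant\ 10 .
\]
So either $m\leqslant4$, or $m=5$ and $T_H=T$. In the second case the $\chi_i$ are
distinct positive roots of $G$. No two of them are proportional, whence $e\geqslant2$.
Proposition~\ref{criterion} applies in either case.
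\end{proof}

\section{Quotients by subgroups containing a maximal torus}

We return to arbitrary characteristic. By the simple factors of $G$ we mean those of
the quotient of $G$ by its radical.

\begin{theorem}\label{maxrank}
Let $G$ be a connected linear algebraic group, each of whose simple factors has type
$A$, or type $C$ with $\chr(k)\ne2$, or type $B_3$ or $G_2$ with $\chr(k)=0$. Then
$G/H$ is rational for every connected subgroup $H$ containing a maximal torus $T$
of $G$.
\end{theorem}

\begin{proof}
We argue by induction on $\dim G$. By lemma~\ref{reduce}(a) we may take $G$
semisimple. Let $\Psi$ be the set of roots of $G$ occurring in $\fh$. Then $H$ is
generated by $T$ and the root subgroups $U_\alpha$ with $\alpha\in\Psi$
\cite[13.20]{Bo}.

The corresponding torus and root subgroups of the simply connected cover $\tilde G$
generate a subgroup $\tilde H$ mapping onto $H$. The scheme-theoretic kernel of
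$\tilde G\to G$ lies in the maximal torus, so $\tilde G/\tilde H\cong G/H$. Moreover
$\tilde G$ is a direct product of almost simple groups, and the generators show that
$\tilde H$ decomposes accordingly. We may thus take $G$ simply connected and almost
simple.

Parabolic subgroups of $G$ again satisfy the hypothesis on simple factors, as one sees
from the Dynkin diagrams (recall that $B_2=C_2$). By induction and
lemma~\ref{reduce}(b), we may assume that
\begin{equation}\label{irreducible}
  \text{$H$ lies in no proper parabolic subgroup of $G$.}
\end{equation}

\smallskip\noindent
\emph{Types $A$ and $C$.} Here $G=\SL(V)$ or $\Sp(V)$. Let $(v_i)$ be a basis of
$T$-eigenvectors of $V$, with weights $\eps_i$. In the symplectic case the indices are
$\pm1,\dots,\pm n$, with $\eps_{-i}=-\eps_i$, and $v_i$ is orthogonal to all basis
vectors except $v_{-i}$. In both cases the roots of $G$ are the $\eps_j-\eps_i$ with
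$i\ne j$. Write
\[
  i\to j\quad\text{if}\quad i=j\ \text{ or }\ \eps_j-\eps_i\in\Psi .
\]
If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then
$[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$, since the structure constants are $\pm1$
in type $A$, and $\pm1$ or $\pm2$ in type $C$. As $\fh$ is a Lie algebra, the relation
$\to$ is transitive. The group $U_\alpha$ moves $v_j$ within $v_j+kv_l$ if
$\alpha=\eps_l-\eps_j$, and fixes $v_j$ if there is no such $l$. Hence each subspace
\[
  W_i\ :=\ \operatorname{span}\{v_j: i\to j\}
\]
is $H$-stable.

If $G=\SL(V)$, then \eqref{irreducible} forces $W_i=V$ for all $i$. So $\Psi$ contains
all the roots, and $H=G$.

If $G=\Sp(V)$, then the $H$-stable isotropic subspace $W_i\cap W_i^\perp$ is zero by
\eqref{irreducible}. Since $v_i\in W_i$, we get $i\to-i$ for all $i$. Also $i\to j$
implies $-j\to-i$, the root being the same, and therefore
\[
  j\to-j\to-i\to i .
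\]
Thus $\to$ is an equivalence relation whose classes are stable under $i\mapsto-i$. The
classes give an orthogonal decomposition $V=V_1\oplus\dots\oplus V_r$, and
$H=\prod_s\Sp(V_s)$, because both groups are connected, contain $T$ and have the same
roots.

Consider the flag of subspaces $E_s=V_1\oplus\dots\oplus V_s$, with $E_0=0$. As
$V_s=E_s\cap E_{s-1}^\perp$, its scheme-theoretic stabilizer in $G$ is $H$, so $G/H$ is
isomorphic to its orbit. Choosing adapted symplectic bases, one sees that this orbit
consists of all flags of nondegenerate subspaces of the same dimensions. It is
therefore open in a variety of partial flags of $V$, and so it is rational.

\smallskip\noindent
\emph{Types $B_3$ and $G_2$.} Now $\chr(k)=0$, and we use the notation of~\ref{weights}
with $T_H=T$. No nonzero cocharacter of $T$ is orthogonal to $\Psi$, since the proper
parabolic subgroup that it defines would contain $H$. Every element of $\Psi$ is, up to
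sign, a weight of $\fu_H$. Hence $\dim U_H\geqslant\dim T$.

For $G_2$ this gives $m\leqslant6-2=4$. For $B_3$ it gives $m\leqslant9-3=6$; and if
$m\geqslant5$ then $e=3$, because a plane contains at most four positive roots of $B_3$.
In all these cases $G/H$ is rational by proposition~\ref{criterion}.
\end{proof}

\section{Concluding remarks}

We note two further consequences of the arguments of section~\ref{sec:small}, again
with $\chr(k)=0$.

\begin{remark}
Theorem~\ref{five} remains true with $7$ in place of $5$. Indeed, we may assume that
$G$ is semisimple and acts faithfully on $G/H$. A faithful action of a torus is
generically free \cite[\S1, Prop.~10]{De}, so for general $x$ the subspace
$\ft x\subseteq\fb x\cap\fb^-x$ has dimension $\dim T$. In the notation of that proof we
obtain $n\leqslant2d-\dim T$, that is,
\[
  2\trdeg K\ \leqslant\ n-\dim T .
\]
If $n\leqslant7$ and $\dim T\geqslant2$, then $\trdeg K\leqslant2$. If
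$\dim T\leqslant1$, then $\trdeg K\leqslant\dim Y\leqslant1$.
\end{remark}

\begin{remark}
Proposition~\ref{criterion} also contains the supplementary result
\cite[Th.~5.11]{CZ}: if $G$ is semisimple and acts on $G/H$ with finite kernel, $H$ is
connected reductive, and $\dim(G/H)<\dim T+\dim T_H+8$, then $G/H$ is rational. In this
situation every weight of $T_H$ on $\fg/\fh$ is zero or one of the $\pm\chi_i$. A
subtorus killed by all the $\chi_i$ acts trivially on the tangent space at the base
point, hence on $G/H$, and so it is trivial. Thus $e=\dim T_H$. As
$\dim(G/H)=2m+\dim T-\dim T_H$, the assumed inequality says exactly that
$m-e\leqslant3$.
\end{remark}

\end{document}
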